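# Nash Equilibrium Seeking at the Rate of Randomized Coordinate Descent via Delayed Fading Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized coordinate descent minimizes a $\mu$-strongly convex function with $O((\sum_i L_i/\mu)\log(1/\varepsilon))$ partial gradients, where $L_i$ bounds the $i$-th diagonal block of the Hessian. We extend this bound, up to logarithmic factors, to nonlinear strongly monotone games and operators that have no potential. The Hessian is replaced by the absolute values of the Jacobian and of its transpose. The resulting constants can be $\sqrt N$ times smaller than the players' Lipschitz constants, and the saving over full-operator methods can reach the number $N$ of players. With random directional queries, the complexity is governed by the nuclear norm of the Jacobian. The algorithm has a single loop and does not use $\mu$, and its last iterate converges linearly. A lower bound for span methods matches the block complexity up to logarithms.

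## 1 Introduction

We ask how many individual gradient evaluations are needed to find a Nash equilibrium (NE) of an $N$-player monotone game. The question arises when evaluating or transmitting all $N$ gradients at every step is the main cost, as in large markets, resource sharing over networks and multi-agent learning.

The answer is classical when the players share one objective,
$$\min_x\ f(x_1,\dots,x_N).\tag{1}$$
If $f$ is $\mu$-strongly convex and has curvature at most $L_i$ in block $i$, random block updates need $O((\sum_iL_i/\mu)\log(1/\varepsilon))$ partial gradients (Leventhal and Lewis, 2010; Nesterov, 2012). Gradient descent can need $N$ times as many. In a game, each player solves its own problem
$$\min_{x_i}\ J_i(x_i,x_{-i}),\qquad i=1,\dots,N,\tag{2}$$
and no comparable guarantee has been available. Diakonikolas (2024) describes this gap and obtains gains when the players' Lipschitz constants are highly nonuniform. *We show that the coordinate descent bound holds, up to logarithms, for strongly monotone games, with constants $L_i$ that equal the classical ones when the game has a potential.*

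Two difficulties separate (2) from (1).

- A player's own curvature does not measure the difficulty of the game. It is zero in every bilinear game.
- No common objective decreases along the iterates. The sampling noise is proportional to the pseudo-gradient, it can enlarge the pseudo-gradient, and it is correlated with all later iterates.

For the first, we measure a player's curvature after the other players have been allowed to readjust. For the second, we apply each sampled gradient after a delay and, for most samples, withdraw it later. Withdrawal damps oscillations on every time scale. The delays split the noise of any time window into logarithmically many conditionally independent batches.

**Related Works.** Let $\theta$ be the Lipschitz constant of the pseudo-gradient, and let $\theta_i$ be that of player $i$'s gradient as a function of all actions. The table lists numbers of block queries, without logarithms. The middle three rows follow the comparison in Diakonikolas (2024).

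| Method | Block queries | In Example 1 below |
|---|---|---|
| Extragradient (Korpelevich, 1976) and variants | $N\theta/\mu$ | $N^2/\mu$ |
| Kotsalis et al. (2022) | $N^2\max_i\theta_i/\mu$ | $N^{5/2}/\mu$ |
| Song and Diakonikolas (2023) | $N(\sum_i\theta_i^2)^{1/2}/\mu$ | $N^2/\mu$ |
| Diakonikolas (2024) | $(\sum_i\theta_i^{1/2})^2/\mu$ | $N^{5/2}/\mu$ |
| Theorem 2 | $\sum_iL_i/\mu$ | $N/\mu$ |

One can always take $L_i\le\theta_i$, so our bound is never larger than the others. In Example 1, even a bound of order $\sum_i\theta_i/\mu$ would exceed ours by a factor $\sqrt N$.

Tran-Dinh and Luo (2023), Nguyen-Trung et al. (2026) and Wei et al. (2026) study further block methods under Lipschitz conditions on the block components. Analyses that use only within-block constants have needed extra hypotheses, such as cocoercivity or bounded gradients (Yousefian et al., 2018); see the discussion in Wei et al. (2026). For convex minimization from function values, Yue et al. (2023) obtain bounds in terms of the trace of the Hessian. Our nuclear-norm bound is a counterpart for monotone operators.

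Several ingredients of the analysis are known. Comparing a trajectory with its time shifts underlies the multipliers of Zames and Falb (1968). Positivity of convex decreasing memory kernels is a standard tool for Volterra equations (MacCamy and Wong, 1972). We treat an averaged component by monotonicity and the remainder by added dissipation. Salehisadaghiani et al. (2019) use such a splitting across a network, whereas ours is across time.

Section 2 states the problem and Section 3 gives the algorithm. Section 4 contains the analysis and the complexity bounds, and Section 5 concludes. Auxiliary proofs are in the appendices.

### 1.1 Notations and Background

Vector norms are Euclidean. For a matrix $A$, we write $|A|=(A^TA)^{1/2}$ and $\|A\|_*=\operatorname{tr}|A|$. The letter $C$ denotes absolute constants, and $\tilde O$ hides logarithmic factors.

Let $F:\mathbb R^d\to\mathbb R^d$ be continuous and monotone, and let $\eta>0$. The resolvent $\mathcal R_\eta=(I+\eta F)^{-1}$ is everywhere defined and nonexpansive. The Yosida approximation $F_\eta=(I-\mathcal R_\eta)/\eta=F\circ\mathcal R_\eta$ satisfies
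$$F_\eta(x+\eta F(x))=F(x),\qquad \langle F_\eta(z)-F_\eta(z'),z-z'\rangle\ge\eta\|F_\eta(z)-F_\eta(z')\|^2\tag{3}$$
(Bauschke and Combettes, 2017, Chapter 23). For $\Delta=F_\eta(z+w)-F_\eta(z+y)$, (3) gives $\langle\Delta,y\rangle\le\langle\Delta,w\rangle-\eta\|\Delta\|^2$. Hence
$$\langle F_\eta(z+w)-F_\eta(z+y),\,y\rangle\le\frac{\|w\|^2}{4\eta}\qquad\text{for all }z,w,y.\tag{4}$$

## 2 Problem Statement

Write $\mathbb R^d=E_1\oplus\dots\oplus E_N$, where $E_i$ is the action space of player $i$, and let $P_i$ be the orthogonal projection onto $E_i$. Each cost $J_i$ is convex and differentiable in $x_i$. The pseudo-gradient is $F=(\nabla_iJ_i)_{i=1}^N$, and the NE of (2) are its zeros. Only the following property is used, so the results hold for general monotone equations. Constraints are discussed in Remark 2.

**Assumption 1.** $F$ is continuous, has a zero $x^*$, and satisfies $\langle F(x)-F(y),x-y\rangle\ge\mu\|x-y\|^2$ for all $x,y$ and some $\mu\ge0$.

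A *block query* returns $P_iF(x)$. A *directional query* returns the scalar $\langle u,F(x)\rangle$ for a chosen $u$. In a two-player zero-sum game, the latter is one directional derivative of the payoff.

**Definition 1.** Positive numbers $L_1,\dots,L_N$ are *coordinate constants* of $F$ if
$$\langle F_\eta(z+\zeta)-F_\eta(z),\zeta\rangle\le L_i\|\zeta\|^2\qquad\text{for all }i,\ \eta>0,\ z\in\mathbb R^d,\ \zeta\in E_i .$$

Suppose that every player $j$ also pays $\|x_j-z_j\|^2/(2\eta)$. The equilibrium is then $\mathcal R_\eta(z)$, and $L_i$ bounds the response of player $i$'s equilibrium gradient to its own anchor $z_i$. Resolvents appear only in the analysis, and the constants can be read off from $F$.

**Proposition 1.** *Let $F$ be continuous and monotone. Each of (a)–(c), if it holds for all $i$, implies that the $L_i$ are coordinate constants.*

*(a) $F=\nabla f$, and $P_i\nabla f$ is $L_i$-Lipschitz along $E_i$.*

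*(b) $P_iF$ is $L_i$-Lipschitz.*

*(c) $F$ is $C^1$, and the $i$-th diagonal blocks of $|F'(x)|$ and $|F'(x)^T|$ have norm at most $L_i$ for all $x$.*

*Moreover:*

*(d) If $F$ has coordinate constants $L_i$, and $G$ is monotone and $\ell$-Lipschitz, then $F+G$ has coordinate constants $2L_i+2\ell$.*

*Proof.* See Appendix A.

**Example 1 (Two competing teams).** Two teams of $N/2$ players choose scalar actions, with team totals $y$ and $z$. Let $\psi(y,z)$ be convex–concave with a $1$-Lipschitz gradient. Player $i$ pays $c_i(x_i)+\psi(y,z)$ in the first team and $c_i(x_i)-\psi(y,z)$ in the second. Each $c_i$ is $\mu$-strongly convex with a $1$-Lipschitz derivative.

The coupling part of $F$ is $U^T\Psi(Ux)$. Here the two rows of $U$ are the normalized indicators of the teams, and $\Psi$ is monotone and $(N/2)$-Lipschitz. Its Yosida approximation is $U^T\Psi_\eta(Ux)$, and each column of $U$ has squared norm $2/N$. So the coupling part has coordinate constants $1$, and Proposition 1(d) gives $L_i=4$ for $F$. For $\psi=yz$, in contrast, $\theta_i\ge\sqrt{N/2}$ and $\theta\ge N/2$.

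## 3 Sampled Gradient Play with Delayed Fading Steps

Both kinds of query are treated through a random $d\times d$ matrix $S$, with one query returning $SF(x)$.

**Assumption 2.** $F$ is $\Gamma$-Lipschitz, $\mathbb ES=I$, and for all $\eta>0$ and $z,v\in\mathbb R^d$,
$$\mathbb E\|Sv\|^2\le\omega\|v\|^2,\qquad \mathbb E\langle F_\eta(z+Sv),Sv-v\rangle\le\Gamma\|v\|^2 .$$

Jensen's inequality shows that $\omega\ge1$.

**Lemma 1.** *Let $F$ be continuous and monotone.*

*(i) Let the $L_i$ be coordinate constants and $\Lambda=\sum_iL_i$. Take $S=P_i/p_i$ with probability $p_i=\frac12(L_i/\Lambda+1/N)$. Then Assumption 2 holds with $\omega=2N$ and $\Gamma=8\Lambda$.*

*(ii) Let $F$ be $C^1$ with $\|F'(x)\|_*\le\Lambda$ for all $x$. Take $S=uu^T$ with $u$ standard Gaussian. Then Assumption 2 holds with $\omega=d+2$ and $\Gamma=8\Lambda$.*

*Proof.* See Appendix B.

From now on, the subscript of $x_t$ denotes time. Fix an integer $M\ge2$, and put $H=2^M$ and $k_m=2-m/M$ for $m=0,\dots,M$. Let $\varphi_m$ be the continuous function on $[1,\infty)$ that

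- equals $1$ at $2^m$ and $0$ at the other points of $\{1,2,4,\dots,H\}$,
- is linear between consecutive points of this set and constant on $[H,\infty)$.

Set $\varphi_m(a)=0$ for $a\le0$. For $m<M$, the function $\varphi_m$ is a tent. The last one, $\varphi_M$, is a ramp that stays at $1$.

> **Algorithm 1.** Given $x_0$, a step size $h>0$ and $M$, for $t=0,1,2,\dots$:
>
> 1. Draw fresh independent copies $S_{t,0},\dots,S_{t,M}$ of $S$, and query $S_{t,m}F(x_t)$ for each $m$.
> 2. Set
> $$x_{t+1}=x_0-h\sum_{m=0}^Mk_m\sum_{s=0}^{t}\varphi_m(t+1-s)\,S_{s,m}F(x_s).$$

**Remark 1.** With block sampling, a player's action is computed from its own sampled gradients only. A sample older than $H$ iterations has either been withdrawn or become permanent, so it need not be stored.

Next we separate the mean dynamics from the noise. Sequences are extended by zero to $t<0$, with one exception: we set $x_t=x^*$ for $t<0$. Put
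$$g_t=F(x_t),\qquad n_{s,m}=S_{s,m}g_s-g_s,\qquad \xi_t=h\sum_{m}k_m\sum_s\varphi_m(t-s)\,n_{s,m}.$$
All these variables are square integrable, by induction.

The mean weight of a gradient of age $a\ge1$ is
$$k(a)=\sum_mk_m\varphi_m(a)=1+\sum_{j=1}^M\pi_j\,(1-a/2^j)_+ ,\qquad \pi_1=\dots=\pi_{M-1}=\frac1M,\quad\pi_M=\frac2M.\tag{5}$$
Indeed, both expressions equal $2-m/M$ at $a=2^m$, are linear in between, and equal $1$ beyond $H$.

Let $Z$ be the shift $(Zv)_t=v_{t-1}$, and define the filters
$$K=\sum_{a\ge1}k(a)Z^a,\qquad K_0=\sum_{a\ge1}(k(a)-1)Z^a,\qquad D_\tau=I-Z^\tau,\qquad B_\tau=\frac1\tau\sum_{a=0}^{\tau-1}Z^a .$$
For $t\ge0$, Algorithm 1 then gives
$$x_t=x_0-h(Kg)_t-\xi_t,\qquad x_t-x_{t-\tau}=\iota_t-h(KD_\tau g)_t-(D_\tau\xi)_t .\tag{6}$$
Here $\iota_t=x_0-x^*$ for $0\le t<\tau$, and $\iota_t=0$ otherwise.

## 4 Convergence Analysis

Fix a finite horizon $T$ and a number $\delta\in[0,1/H]$. For random sequences, write
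$$\langle v,v'\rangle_\delta=\sum_{t=0}^Te^{\delta t}\,\mathbb E\langle v_t,v'_t\rangle,\qquad \|v\|_\delta^2=\langle v,v\rangle_\delta,\qquad \gamma=\|g\|_\delta .$$
A shift by at most $4H$ steps increases this norm by at most a constant factor. Throughout, $\tau\in\{1,2,4,\dots,H/2\}$.

The first lemma shows that the fading memory dissipates on every dyadic time scale.

**Lemma 2.** *We have*
$$\langle D_\tau g,KD_\tau g\rangle_\delta\ge\frac{\tau}{2M}\|B_\tau D_\tau g\|_\delta^2-2\|D_\tau g\|^2_\delta-C\delta H\tau\gamma^2,\tag{7}$$
$$\langle g,K_0g\rangle_\delta\ge\frac H{2M}\|B_Hg\|_\delta^2-2\gamma^2-C\delta H^2\gamma^2 .\tag{8}$$

*Proof.* Let $v$ be a sequence and $\bar v$ its truncation to $[0,T]$. For every $n\ge1$,
$$\sum_{s,t\le T}\Big(1-\frac{|t-s|}n\Big)_+\langle v_s,v_t\rangle=n\sum_{t\in\mathbb Z}\|(B_n\bar v)_t\|^2\ge n\sum_{t\le T}\|(B_nv)_t\|^2 .$$
Also $\sum_{s,t\le T}\langle v_s,v_t\rangle\ge0$. A sum over $s<t$ is half the difference between the full double sum and its diagonal. Since $\pi_j\ge1/M$ and $1+\sum_j\pi_j\le3$, (5) gives
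$$\min\{\langle v,Kv\rangle_0,\langle v,K_0v\rangle_0\}\ge\frac n{2M}\|B_nv\|_0^2-2\|v\|_0^2,\qquad n=1,2,4,\dots,H.\tag{9}$$

Now put $\tilde g_t=e^{\delta t/2}g_t$. For a filter $P=\sum_{a=0}^{2H}p(a)Z^a$, we have $e^{\delta t/2}(Pg)_t=\sum_ap(a)e^{\delta a/2}\tilde g_{t-a}$, with $|e^{\delta a/2}-1|\le C\delta H$. Hence any two such filters satisfy
$$|\langle Pg,P'g\rangle_\delta-\langle P\tilde g,P'\tilde g\rangle_0|\le C\delta H\|p\|_1\|p'\|_1\gamma^2 .$$

Extended by zero to $a\le0$, the kernel $k$ has total variation $3$ and is constant beyond $H$. So $KD_\tau$ is such a filter, with $\ell^1$ norm at most $3\tau$. The $\ell^1$ norm of $K_0$ is at most $H$, and those of $D_\tau$, $B_\tau D_\tau$ and $B_H$ are at most $2$. Applying (9) to $v=D_\tau\tilde g$ with $n=\tau$ gives (7). Applying it to $v=\tilde g$ with $n=H$ gives (8). ∎

The next lemma bounds the correlation between a gradient and earlier noise. The perturbation $w$ in it may depend on the noise in any way.

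**Lemma 3.** *Let Assumptions 1 and 2 hold, and let $\mathcal G_0\subset\dots\subset\mathcal G_q$ be $\sigma$-fields. For $j=1,\dots,q$, consider finitely many $\mathcal G_j$-measurable vectors $\nu_{j,s}=S^{j,s}v_{j,s}-v_{j,s}$. Suppose that the $v_{j,s}$ are $\mathcal G_{j-1}$-measurable, and that $(S^{j,s})_s$ is a family of independent copies of $S$, independent of $\mathcal G_{j-1}$. For deterministic coefficients $a_{j,s}$ and $c_s$, put*
$$\zeta_j=\sum_sa_{j,s}\nu_{j,s},\quad V_j=\sum_sa_{j,s}^2\mathbb E\|v_{j,s}\|^2,\qquad \zeta'=\sum_sc_s\nu_{1,s},\quad V'=\sum_sc_s^2\mathbb E\|v_{1,s}\|^2 .$$
*Let $y$ be $\mathcal G_0$-measurable, let $w$ be arbitrary, and let all these vectors be square integrable. Then $z=y+\sum_j\zeta_j+w$ satisfies*
$$|\mathbb E\langle F_\eta(z),\zeta'\rangle|\le\sqrt{\Gamma V'}\Big(\sqrt{\mathbb E\|w\|^2/\eta}+2\sum_j\sqrt{\Gamma V_j}\Big).$$

*Proof.* Fix $z_0$ and $v$, and let $\nu=Sv-v$. Monotonicity and Assumption 2 give $0\le\mathbb E\langle F_\eta(z_0+\nu),\nu\rangle\le\Gamma\|v\|^2$. By scaling $v$, we get $|\mathbb E\langle F_\eta(z_0+a\nu),a'\nu\rangle|\le\Gamma|aa'|\|v\|^2$ for all real $a,a'$. Apply this to one index $s$ at a time, conditioning on $\mathcal G_{j-1}$ and on the other matrices of family $j$. For every $\mathcal G_{j-1}$-measurable $y'$, this yields
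$$\Big|\mathbb E\Big\langle F_\eta\Big(y'+\sum_sa_s\nu_{j,s}\Big),\sum_sa'_s\nu_{j,s}\Big\rangle\Big|\le\Gamma\sum_s|a_sa'_s|\,\mathbb E\|v_{j,s}\|^2 .\tag{10}$$

We now replace $w,\zeta_q,\dots,\zeta_2$ in turn by multiples of $\zeta'$. Take $\alpha,\alpha_2,\dots,\alpha_q>0$, and set
$$\beta_j=\alpha+\sum_{l>j}\alpha_l,\qquad z_j=y+\zeta_1+\dots+\zeta_j+\beta_j\zeta',\qquad j=1,\dots,q .$$
By (4),
$$\mathbb E\langle F_\eta(z)-F_\eta(z_q),\zeta'\rangle\le\frac{\mathbb E\|w\|^2}{4\eta\alpha}.$$

For $j\ge2$ we have $z_j-z_{j-1}=\zeta_j-\alpha_j\zeta'$, and both $z_{j-1}$ and $z_j-\zeta_j$ are $\mathcal G_{j-1}$-measurable. Monotonicity and (10) give
$$\alpha_j\,\mathbb E\langle F_\eta(z_j)-F_\eta(z_{j-1}),\zeta'\rangle\le\mathbb E\langle F_\eta(z_j)-F_\eta(z_{j-1}),\zeta_j\rangle=\mathbb E\langle F_\eta(z_j),\zeta_j\rangle\le\Gamma V_j .$$
Finally, (10) gives $\mathbb E\langle F_\eta(z_1),\zeta'\rangle\le\Gamma\sqrt{V_1V'}+\beta_1\Gamma V'$. Adding these bounds,
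$$\mathbb E\langle F_\eta(z),\zeta'\rangle\le\frac{\mathbb E\|w\|^2}{4\eta\alpha}+\alpha\Gamma V'+\Gamma\sqrt{V_1V'}+\Gamma\sum_{j\ge2}\Big(\frac{V_j}{\alpha_j}+\alpha_jV'\Big).$$
Take the infimum over $\alpha$ and the $\alpha_j$, and repeat the argument with $-\zeta'$. ∎

The delays in Algorithm 1 allow us to apply Lemma 3 with $q=O(M)$.

**Lemma 4.** *Let Assumptions 1 and 2 hold, and suppose $M\sqrt{h\Gamma}\le\rho\le1$. Let $(\hat x_t)_{t\ge0}$ be any square integrable random points, and put $\hat g_t=F(\hat x_t)$ for $t\ge0$. Then, for $\sigma\in\{0,\tau\}$,*
$$|\langle Z^\sigma\hat g,D_\tau\xi\rangle_\delta|\le C\rho h\tau\gamma\Big(\gamma+\|\hat g\|_\delta+\frac{\|\hat x-x\|_\delta}{h\tau}\Big).$$

*Proof.* Put $b_0=1$ and $b_m=2^{m-1}$ for $m\ge1$. On the integers, $\varphi_m$ is $(1/b_m)$-Lipschitz and vanishes for $a<b_m$. For $m<M$, it also vanishes for $a\ge4b_m$.

*Batches.* For a positive multiple $r$ of $b_m$, let batch $(m,r)$ consist of the matrices $S_{s,m}$ with $r-b_m\le s<r$. Call $r$ its release time. These matrices have zero weight in $x_t$ for $t<r$. By induction, $x_t$ is a function of the batches released by time $t$. Order the batches by release time, breaking ties by $m$. The vectors $g_s$ with $s<r$ are then determined by the batches that precede $(m,r)$.

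*One level.* We have $D_\tau\xi=h\sum_mk_m\chi^m$, where
$$\chi^m_t=\sum_sc(t-s)\,n_{s,m},\qquad c(a)=\varphi_m(a)-\varphi_m(a-\tau).$$
Fix $m$, and put $A=5\max\{b_m,\tau\}\le5H/2$. The support of $c$ lies in $[1,A)$ and is covered by two intervals of $3b_m$ integers. This also holds for $m=M$, because $\tau\le b_M$. So $\chi^m_t$ involves at most eight batches. Since $|c|\le\min\{1,\tau/b_m\}$, we also have
$$\sum_ac(a)^2\le30\,\tau^2/A.\tag{11}$$

*One batch.* Fix $t$ with $t'=t-\sigma\ge0$. Let $(m,r)$ be one of the eight batches, and let $\zeta'$ be its contribution to $\chi^m_t$. Note that $r>t-A\ge t'-A$.

List $(m,r)$ first, followed in order by the later batches that contribute to $\xi_{t'}$. Let $-\zeta_1,\dots,-\zeta_q$ be their contributions to $\xi_{t'}$, where $\zeta_1$ may be zero. Let $\mathcal G_{j-1}$ be generated by all batches preceding the $j$-th listed one, and let $\mathcal G_q$ be generated by all batches.

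Take $\eta=hA$. By (3) and (6), $\hat g_{t'}=F_\eta(y+\sum_j\zeta_j+w)$, where
$$w=\hat x_{t'}-x_{t'}+\eta\hat g_{t'}-h\sum_{r\le s<t'}k(t'-s)g_s .$$
The vector $y$ collects $x_0$, the terms of $-h(Kg)_{t'}$ with $s<r$, and the noise of the preceding batches. It is therefore $\mathcal G_0$-measurable. Since $k\le2$,
$$\|w\|_{L^2}\le X_{t'}:=\|\hat x_{t'}-x_{t'}\|_{L^2}+hA\|\hat g_{t'}\|_{L^2}+2h\sum_{a=1}^A\|g_{t'-a}\|_{L^2}.$$

An index $s$ in a listed batch of level $l$ satisfies $s\ge r-b_l$. It has nonzero weight only if $s\le t'-b_l$, so its age $t'-s$ lies in $[b_l,b_l+A)$. Each level $l<M$ contributes at most four batches, by the support of $\varphi_l$. Level $M$ contributes at most six, since $A\le5b_M$. Hence $q\le CM$, and
$$\sum_jV_j\le4h^2W_{t'},\qquad W_{t'}:=\sum_{l=0}^M\ \sum_{a=b_l}^{b_l+A-1}\mathbb E\|g_{t'-a}\|^2 .$$

*Summation.* Apply Lemma 3 and sum over the eight batches:
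$$|\mathbb E\langle\hat g_{t'},\chi^m_t\rangle|\le C\sqrt\Gamma\Big(\sum_ac(a)^2\mathbb E\|g_{t-a}\|^2\Big)^{1/2}\Big(\frac{X_{t'}}{\sqrt{hA}}+h\sqrt{\Gamma MW_{t'}}\Big).$$
Multiply by $e^{\delta t}$, sum over $t\le T$, and use the Cauchy–Schwarz inequality and (11). All lags are at most $4H$, so
$$|\langle Z^\sigma\hat g,\chi^m\rangle_\delta|\le C\sqrt\Gamma\,\frac{\tau\gamma}{\sqrt A}\Big(\frac{\|\hat x-x\|_\delta}{\sqrt{hA}}+\sqrt{hA}\,(\|\hat g\|_\delta+\gamma)+hM\sqrt{\Gamma A}\,\gamma\Big).$$
Because $A\ge\tau$ and $M\sqrt{h\Gamma}\le1$, the right side is at most
$$C\sqrt{h\Gamma}\,\tau\gamma\Big(\gamma+\|\hat g\|_\delta+\frac{\|\hat x-x\|_\delta}{h\tau}\Big).$$
Multiplying by $hk_m\le2h$ and summing over the $M+1$ levels completes the proof. ∎

**Theorem 1.** *There is an absolute constant $c_0\in(0,1)$ with the following property. Let Assumptions 1 and 2 hold, and let*
$$2^M\ge\frac{\omega M^2}{c_0^2},\qquad h\le\frac{c_0^2}{M^8\Gamma},\qquad \delta=\min\Big\{h\mu,\ \frac{c_0}{M^32^M}\Big\}.$$
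*Then the iterates of Algorithm 1 satisfy*
$$\sum_{t=0}^\infty e^{\delta t}\,\mathbb E\|F(x_t)\|^2\le\frac{M^6}{c_0^2h^2}\,\|x_0-x^*\|^2 .$$

*Proof.* Put $\rho=c_0/M^3$ and $R=\|x_0-x^*\|$. The hypotheses give
$$M\sqrt{h\Gamma}\le\rho,\qquad \delta H\le\rho,\qquad \sqrt{\omega/H}\le c_0/M .$$
It suffices to prove $\gamma\le R/(h\rho)$ for every $T$. Suppose instead that $R<h\rho\gamma$. Then $\gamma>0$ and $\|\iota\|_\delta\le C\rho h\tau\gamma$. The constants $C$ below do not depend on $c_0$.

*Step 1: increments.* We claim that
$$\|D_\tau g\|_\delta^2\le C\rho\tau\gamma^2.\tag{12}$$
This is immediate if $\rho\tau\ge1$, so let $\rho\tau<1$. For $t\ge0$, define
$$\hat x_t=\mathcal R_h\big(x_{t-\tau}+hg_{t-\tau}-(D_\tau\xi)_t\big),\qquad \hat g_t=F(\hat x_t),\qquad \Delta_t=\hat g_t-g_{t-\tau}.$$
Then $\hat x_t-x_{t-\tau}=-h\Delta_t-(D_\tau\xi)_t$. Monotonicity between $\hat x_t$ and $x_{t-\tau}$ gives
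$$h\|\Delta\|_\delta^2\le-\langle\hat g-Z^\tau g,\,D_\tau\xi\rangle_\delta .$$
By (6), $x-\hat x=\iota-hKD_\tau g+h\Delta$. Therefore
$$\|x-\hat x\|_\delta\le Ch\tau\gamma+h\|\Delta\|_\delta,\qquad \|\hat g\|_\delta\le C\gamma+\|\Delta\|_\delta .$$

Apply Lemma 4 to $\hat x$ with $\sigma=0$, and to $x$ with $\sigma=\tau$. This gives $\|\Delta\|_\delta^2\le C\rho\tau\gamma(\gamma+\|\Delta\|_\delta)$, and hence $\|\Delta\|_\delta\le C\sqrt{\rho\tau}\,\gamma$. Since $F$ is $\Gamma$-Lipschitz and $h\Gamma\le\rho$,
$$\|D_\tau g\|_\delta\le\Gamma\|x-\hat x\|_\delta+\|\Delta\|_\delta\le C\rho\tau\gamma+2\|\Delta\|_\delta\le C\sqrt{\rho\tau}\,\gamma .$$
This proves (12).

*Step 2: deviation from the moving average.* Monotonicity between $x_t$ and $x_{t-\tau}$, together with (6) and Lemma 4 applied to $x$, gives
$$h\langle D_\tau g,KD_\tau g\rangle_\delta\le\langle D_\tau g,\iota\rangle_\delta-\langle D_\tau g,D_\tau\xi\rangle_\delta\le C\rho h\tau\gamma^2 .$$
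With (7) and (12), we obtain $\|B_\tau D_\tau g\|_\delta^2\le CM\rho\gamma^2$. Now $B_1=I$ and $B_\tau-B_{2\tau}=\frac12B_\tau D_\tau$. Summing over the $M$ values of $\tau$,
$$\|g-B_Hg\|_\delta\le CM\sqrt{M\rho}\,\gamma=C\sqrt{c_0}\,\gamma.\tag{13}$$

*Step 3: the moving average.* Define $v_0=x_0$ and $v_{t+1}=v_t-hS_{t,M}g_t$. The matrix $S_{t,M}$ is independent of $(v_t,g_t)$, so
$$\mathbb E\|v_{t+1}-x^*\|^2\le\mathbb E\|v_t-x^*\|^2-2h\,\mathbb E\langle g_t,v_t-x^*\rangle+h^2\omega\,\mathbb E\|g_t\|^2 .$$
Multiply by $e^{\delta t}$, sum over $t\le T$, and use $1-e^{-\delta}\le\delta$:
$$2h\langle g,v-x^*\rangle_\delta\le R^2+\delta\|v-x^*\|_\delta^2+h^2\omega\gamma^2.\tag{14}$$

By (6), $v-x=hK_0g+\xi^\circ$, where $\xi^\circ_t=\xi_t-h\sum_{s<t}n_{s,M}$. Since $k_M=1$, only ages below $H$ occur in $\xi^\circ_t$. For each age, the squared coefficients sum over $m$ to at most $5h^2$. The $n_{s,m}$ are pairwise orthogonal in $L^2$, with $\mathbb E\|n_{s,m}\|^2\le\omega\mathbb E\|g_s\|^2$. Hence $\|\xi^\circ\|_\delta\le Ch\sqrt{\omega H}\,\gamma$. Using $\omega\le H$, we get
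$$\langle g,v-x^*\rangle_\delta\ge\mu\|x-x^*\|_\delta^2+h\langle g,K_0g\rangle_\delta-Ch\sqrt{\omega H}\,\gamma^2,$$
$$\|v-x^*\|_\delta^2\le2\|x-x^*\|_\delta^2+Ch^2H^2\gamma^2 .$$

Insert both bounds in (14). The terms in $\|x-x^*\|_\delta^2$ can be dropped because $\delta\le h\mu$. Divide by $h^2H$ and use (8):
$$\frac1M\|B_Hg\|_\delta^2\le\frac{R^2}{h^2H}+C\Big(\delta H+\sqrt{\omega/H}\Big)\gamma^2\le\frac{Cc_0}M\gamma^2 .\tag{15}$$

Together, (13) and (15) give $\gamma\le C\sqrt{c_0}\,\gamma$. Since $0<\gamma<\infty$, this is impossible when $c_0$ is small enough. ∎

### 4.1 Query Complexity

**Theorem 2.** *Let Assumption 1 hold, and consider either of the following settings:*

- *block queries, with $n=N$ and $\Lambda=\sum_iL_i$ for coordinate constants $L_i$;*
- *directional queries, with $F$ of class $C^1$, $n=d$ and $\Lambda\ge\sup_x\|F'(x)\|_*$.*

*(a) Let $\mu>0$ and $\varepsilon\in(0,1)$. Algorithm 1, tuned without knowledge of $\mu$ or $\varepsilon$, reaches $\mathbb E\|x_t-x^*\|^2\le\varepsilon^2\|x_0-x^*\|^2$ after*
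$$O\Big(\frac\Lambda\mu\,\log^9(2n)\,\log\frac{2\Lambda}{\mu\varepsilon}\Big)$$
*queries.*

*(b) Let $\mu=0$, and let $R\ge\|x_0-x^*\|$ be given. Then a point $x$ with $\mathbb E\|F(x)\|^2\le\varepsilon^2$ is found with $\tilde O(n+\Lambda R/\varepsilon)$ queries.*

*Proof.* (a) Use Lemma 1 with the least $M$ and the largest $h$ allowed by Theorem 1. Then $M=O(\log 2n)$ and $2^M=O(nM^2)$.

In both settings $\Lambda\ge n\mu$. In the first, letting $\eta\to0$ in Definition 1 gives $L_i\ge\mu$. In the second, $\|F'\|_*\ge\operatorname{tr}F'\ge d\mu$. Hence $1/\delta=O(M^8\Lambda/\mu)$.

Strong monotonicity gives $\mu\|x_t-x^*\|\le\|F(x_t)\|$, so
$$\mathbb E\|x_t-x^*\|^2\le C\,(M^{11}\Lambda/\mu)^2\,e^{-\delta t}\,\|x_0-x^*\|^2 .$$
Each iteration uses $M+1$ queries, and the claim follows.

(b) Apply Algorithm 1 to $F^\lambda(x)=F(x)+\lambda(x-x_0)$ with $\lambda=\varepsilon/(2R)$. By Proposition 1(d), or by the triangle inequality for $\|\cdot\|_*$, its parameter is at most $2\Lambda+2n\lambda$.

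Its zero $x^\lambda$ satisfies $\langle x_0-x^\lambda,x^\lambda-x^*\rangle\ge0$ by monotonicity, so $\|x^\lambda-x_0\|\le R$. Consequently
$$\|F(x)\|\le\|F^\lambda(x)\|+\lambda\|x-x^\lambda\|+\lambda R\le2\|F^\lambda(x)\|+\varepsilon/2 .$$
By Theorem 1, $\mathbb E\|F^\lambda(x_t)\|^2\le\varepsilon^2/16$ after $\tilde O(n+\Lambda/\lambda)$ queries. ∎

For minimization, acceleration improves the dependence on $1/\mu$ to a square root. For games it does not, at least among span methods. The construction combines the usual bilinear chain (Zhang et al., 2022) with a direct sum, as in Lan and Zhou (2018).

**Proposition 2.** *Let $N$ be even, $L\ge2\mu>0$, $\Lambda=NL$ and $Q\ge1$. There is a $\mu$-strongly monotone quadratic game with coordinate constants $L_i=L$ and $x^*\ne0$ that has the following property. Consider any method, possibly randomized, that starts at $0$ and whose query points and output $x$ lie in the span of its earlier answers. After at most $Q$ block queries,*
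$$\|x-x^*\|^2\ge\tfrac14\,e^{-24Q\mu/\Lambda}\,\|x^*\|^2 .$$

*Proof.* Put $\beta=(L-\mu)/3$, and let $q\in(0,1)$ solve $\beta(q^{-1}-q)=\mu$. On $\mathbb R^{2p}$, define
$$F^0(w)_j=\mu w_j+\beta(w_{j+1}-w_{j-1}),\qquad w_0:=1,\quad w_{2p+1}:=qw_{2p}.$$
This map is $\mu$-strongly monotone and $L$-Lipschitz, and its zero is $w^*_j=q^j$. It is the pseudo-gradient of a quadratic game in which one player owns the odd coordinates and the other owns the even ones. Take $N/2$ independent copies. Proposition 1(b) gives $L_i=L$.

After $j$ queries to a copy, its component of every available point is supported on the first $j$ coordinates. At least half of the copies receive at most $4Q/N$ queries. For $p$ large, each of these has squared error at least $\frac12q^{8Q/N}\|w^*\|^2$. Finally,
$$\log(1/q)\le\sinh\log(1/q)=\frac{\mu}{2\beta}\le\frac{3\mu}{L}.\qquad∎$$

**Remark 2 (Constraints).** Suppose that the actions are restricted to a product $X$ of closed convex sets, with projection $\Pi$, and that the constrained game has an NE $x^*$. Suppose also that $F$ is monotone and has coordinate constants on all of $\mathbb R^d$. Put $\ell=\Lambda/N$ and $P=\ell(I-\Pi)$, and define
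$$\mathbf F(x,y)=(F(x),0)+\big(P(x+y),\ \ell y-P(x+y)\big).$$
The second summand is $3\ell$-Lipschitz. It is also monotone: $P$ is $(1/\ell)$-cocoercive, so increments satisfy
$$\langle\Delta P,\Delta x-\Delta y\rangle+\ell\|\Delta y\|^2\ge\|\Delta P-\ell\Delta y\|^2/\ell .$$

By Proposition 1(d), the coordinate constants of $\mathbf F$ for the blocks $(x_i,y_i)$ sum to at most $8\Lambda$. The point $(x^*,-F(x^*)/\ell)$ is a zero of $\mathbf F$. Given a bound on $\|F(x^*)\|$ and starting from $(x_0,0)$, Theorem 2(b) yields $\mathbb E\|\mathbf F(x,y)\|^2\le\varepsilon^2$ with $\tilde O(N+(\Lambda R+N\|F(x^*)\|)/\varepsilon)$ block queries. Whenever $\|\mathbf F(x,y)\|\le\varepsilon$, the feasible point $\Pi(x+y)$ is within $\varepsilon/\ell$ of $x$, and $-F(x)$ is within $\varepsilon$ of the normal cone of $X$ at that point.

## 5 Conclusions

The rate of randomized coordinate descent does not require a potential. Up to logarithms, a strongly monotone game can be solved with $\sum_iL_i/\mu$ partial gradients, or with $\sup_x\|F'(x)\|_*/\mu$ directional queries.

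The results count queries, and we have not optimized the constants or the ninth power of the logarithm. The lower bound covers span methods with block queries. It remains open whether the logarithms can be removed, and whether constraints can be handled without the extra term of Remark 2.

## Appendix A. Proof of Proposition 1

(a) $F_\eta$ is the gradient of the Moreau envelope $f_\eta(z)=\min_x\{f(x)+\|z-x\|^2/(2\eta)\}$. For $\zeta\in E_i$, use $\mathcal R_\eta(z)+\zeta$ as a competitor at $z+\zeta$. This gives
$$f_\eta(z+\zeta)\le f_\eta(z)+\langle F_\eta(z),\zeta\rangle+\tfrac12L_i\|\zeta\|^2 .$$
Add the same inequality with $z$ and $z+\zeta$ exchanged.

(b) The map $P_iF_\eta=(P_iF)\circ\mathcal R_\eta$ is $L_i$-Lipschitz.

(c) By the inverse function theorem, $F_\eta'(z)=AW$, where $A=F'(\mathcal R_\eta z)$ and $W=(I+\eta A)^{-1}$. We follow the proof of the Heinz–Kato inequality. The matrix $W$ is a contraction that commutes with $A$, so $\|AWv\|\le\|Av\|$ for all $v$. Hence
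$$(W^T|A|W)^2\preceq W^T|A|^2W\preceq|A|^2 .$$
The square root is operator monotone, so $W^T|A|W\preceq|A|$. For $\zeta\in E_i$, the singular value decomposition and the Cauchy–Schwarz inequality give
$$\langle\zeta,AW\zeta\rangle\le\langle\zeta,|A^T|\zeta\rangle^{1/2}\langle W\zeta,|A|W\zeta\rangle^{1/2}\le L_i\|\zeta\|^2 .$$
Integrate along the segment from $z$ to $z+\zeta$.

(d) If $\eta\ell\ge1$, then $(F+G)_\eta$ is $\ell$-Lipschitz by (3), and we are done. Otherwise, let $x$ and $x'$ be the values of the resolvent of $F+G$ at $z$ and $z+\zeta$. Put $\Delta=G(x')-G(x)$, so that $\|\Delta\|\le\ell\|\zeta\|$.

With $z'=x+\eta F(x)$, we have $F(x)=F_\eta(z')$ and $F(x')=F_\eta(z'+\zeta-\eta\Delta)$. By (4),
$$\langle F(x')-F(x),\zeta\rangle\le\langle F_\eta(z'+2\zeta)-F_\eta(z'),\zeta\rangle+\tfrac\eta4\|\Delta\|^2\le(2L_i+\ell/4)\|\zeta\|^2 .$$
Adding $\langle\Delta,\zeta\rangle\le\ell\|\zeta\|^2$ finishes the proof. ∎

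## Appendix B. Proof of Lemma 1

The identity $\mathbb ES=I$ and the values of $\omega$ follow by direct computation. Write $\Delta_\eta(z,\zeta)=F_\eta(z+\zeta)-F_\eta(z)$, and abbreviate $\Delta=\Delta_\eta(z,Sv)$. Since $\mathbb ES=I$, the quantity to be bounded in Assumption 2 is $\mathbb E\langle\Delta,Sv-v\rangle$.

*A common step.* Suppose that $F$ is $\theta$-Lipschitz and that $\mathbb E\langle\Delta,Sv\rangle\le\Lambda_0\|v\|^2$ for all $z$, $v$ and all $\eta\ge\eta_0:=1/\theta$. We claim that
$$\mathbb E\|\Delta\|^2\le4\theta\Lambda_0\|v\|^2\qquad\text{for all }\eta>0.\tag{16}$$
For $\eta\ge\eta_0$, this follows from (3). For $\eta<\eta_0$, put
$$x=\mathcal R_\eta(z),\qquad z_0=x+\eta_0F(x),\qquad x'=\mathcal R_\eta(z+\zeta),\qquad x''=\mathcal R_{\eta_0}(z_0+\zeta).$$
Then $x''=\mathcal R_\eta\big(z+\zeta-(\eta_0-\eta)\Delta_{\eta_0}(z_0,\zeta)\big)$, so $\|x'-x''\|\le\eta_0\|\Delta_{\eta_0}(z_0,\zeta)\|$. It follows that
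$$\|\Delta_\eta(z,\zeta)\|\le\|F(x')-F(x'')\|+\|F(x'')-F(x)\|\le2\|\Delta_{\eta_0}(z_0,\zeta)\| .$$
Since $z_0$ does not depend on $\zeta$, this proves (16).

*(i)* The map $F_\eta$ is Lipschitz, hence differentiable almost everywhere. By (3), its Jacobian $Y$ satisfies $\eta\|Yv\|^2\le\langle Yv,v\rangle$. The quadratic form on the right is thus positive semidefinite, and it is at most $L_i\|v\|^2$ on $E_i$. Therefore
$$\langle Yv,v\rangle\le\Big(\sum_i\sqrt{L_i}\,\|P_iv\|\Big)^2\le\Lambda\|v\|^2 .$$
For $\eta=1/(4\Lambda)$, the map $F_\eta$ is then $2\Lambda$-Lipschitz. The identity in (3) gives
$$\|F(x)-F(y)\|\le2\Lambda\|x-y\|+\tfrac12\|F(x)-F(y)\|,$$
so $F$ is $4\Lambda$-Lipschitz.

Next, for every $\eta$,
$$\mathbb E\langle\Delta,Sv\rangle\le\sum_i\frac{L_i}{p_i}\|P_iv\|^2\le2\Lambda\|v\|^2 .$$
By (16), $\mathbb E\|\Delta\|^2\le32\Lambda^2\|v\|^2$. Hence $\mathbb E\langle\Delta,Sv-v\rangle\le(2+\sqrt{32})\Lambda\|v\|^2\le8\Lambda\|v\|^2$.

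*(ii)* Here $F$ is $\Lambda$-Lipschitz. In the notation of Appendix A, $\|F_\eta'\|_*=\|AW\|_*\le\Lambda$. Write $v=re$ with $\|e\|=1$, and write $u=ae+u'$ with $u'\perp e$. Then $Sv=ra^2e+rau'$. Gaussian integration by parts in $u'$ gives
$$\mathbb E\langle\Delta,rau'\rangle=r^2\,\mathbb E\big[a^2\operatorname{tr}\big(F'_\eta(z+Sv)(I-ee^T)\big)\big]\le\Lambda r^2 .$$

Let $E=\mathbb E\langle\Delta,Sv\rangle$. Using (3) and $\mathbb Ea^4=3$, we get $E\le\Lambda r^2+r\sqrt{3E/\eta}$. So $E\le2\Lambda r^2+3r^2/\eta\le5\Lambda r^2$ for $\eta\ge1/\Lambda$. By (16), $\mathbb E\|\Delta\|^2\le20\Lambda^2r^2$ for every $\eta$. Since $\mathbb E(a^2-1)^2=2$,
$$\mathbb E\langle\Delta,Sv-v\rangle\le\Lambda r^2+r\,\mathbb E\big[|a^2-1|\,\|\Delta\|\big]\le(1+\sqrt{40})\Lambda r^2\le8\Lambda r^2 .\qquad∎$$

## References

Bauschke, H. H., and Combettes, P. L. (2017). *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed. Springer.

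Diakonikolas, J. (2024). A block coordinate and variance-reduced method for generalized variational inequalities of Minty type. arXiv:2411.00979.

Korpelevich, G. M. (1976). The extragradient method for finding saddle points and other problems. *Ekonomika i Matematicheskie Metody*, 12.

Kotsalis, G., Lan, G., and Li, T. (2022). Simple and optimal methods for stochastic variational inequalities, I: Operator extrapolation. *SIAM Journal on Optimization*, 32.

Lan, G., and Zhou, Y. (2018). An optimal randomized incremental gradient method. *Mathematical Programming*, 171.

Leventhal, D., and Lewis, A. S. (2010). Randomized methods for linear constraints: Convergence rates and conditioning. *Mathematics of Operations Research*, 35.

MacCamy, R. C., and Wong, J. S. W. (1972). Stability theorems for some functional equations. *Transactions of the American Mathematical Society*, 164.

Nesterov, Y. (2012). Efficiency of coordinate descent methods on huge-scale optimization problems. *SIAM Journal on Optimization*, 22.

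Nguyen-Trung, N., Necoara, I., and Tran-Dinh, Q. (2026). Optimistic gradient algorithms with randomized coordinate and variance reduction strategies for composite inclusions. arXiv:2611.00334.

Salehisadaghiani, F., Shi, W., and Pavel, L. (2019). Distributed Nash equilibrium seeking under partial-decision information via the alternating direction method of multipliers. *Automatica*, 103.

Song, C., and Diakonikolas, J. (2023). Cyclic coordinate dual averaging with extrapolation. *SIAM Journal on Optimization*, 33.

Tran-Dinh, Q., and Luo, Y. (2023). Randomized block-coordinate optimistic gradient algorithms for root-finding problems. arXiv:2301.03113.

Wei, Y., Cai, X., and Diakonikolas, J. (2026). Adaptive delayed-update cyclic algorithm for variational inequalities. arXiv:2603.29128.

Yousefian, F., Nedić, A., and Shanbhag, U. V. (2018). On stochastic mirror-prox algorithms for stochastic Cartesian variational inequalities: Randomized block coordinate and optimal averaging schemes. *Set-Valued and Variational Analysis*, 26.

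Yue, P., Yang, L., Fang, C., and Lin, Z. (2023). Zeroth-order optimization with weak dimension dependency. arXiv:2307.05753.

Zames, G., and Falb, P. L. (1968). Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM Journal on Control*, 6.

Zhang, J., Hong, M., and Zhang, S. (2022). On lower iteration complexity bounds for the convex concave saddle point problems. *Mathematical Programming*, 194.
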